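\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\EE}{\mathbb E}
\newcommand{\M}{\mathsf M}
\newcommand{\cN}{\mathcal N}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\ol}{\overline}
\newtheorem{theorem}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{lem}[pro]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}
\title{Global optimization by a finite gradient swarm:\\ convergence and sharp thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bolte, Miclo and Villeneuve proposed to minimize a nonconvex function with $N$ gradient particles whose noise depends on a kernel estimate, of bandwidth $h$, of their own density. They conjectured that suitable schedules make this swarm concentrate on the global minimizers. We prove the conjecture on flat tori of every dimension $d$, for every smooth objective and every power penalty of exponent $(1-2/d)_+<m<1$. At inverse temperature $\beta$, the swarm is governed by the number $\Pi=\beta\max\{h^{2-d(1-m)},(Nh^d)^{m-1}\}$. If $\Pi$ is small, it reaches the global minimum from any initial configuration in time $O(\beta^{m/(1-m)})$, and this order is optimal. If $\Pi$ is large, local minima trap it for a time exponential in $\Pi$. For power-law schedules of temperature, bandwidth and population, we deduce the exact region of almost sure convergence, up to its boundary.
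\end{abstract}

\tableofcontents

\section{Introduction}

Simulated annealing minimizes any smooth function, but in general it needs a time exponential in the inverse temperature \cite{HKS}. We show that a finite population of gradient particles achieves the same goal in a time polynomial in the inverse temperature. The particles never compare values of the objective. They only adjust their noise to how crowded they are.

The problem is
\begin{equation}\min_\TT U,\qquad \TT=(\R/\mathbb Z)^d.\tag{$\mathcal P$}\end{equation}

\paragraph{From annealing to swarms}
Bolte, Miclo and Villeneuve \cite{BMV} replace the entropy behind simulated annealing by a convex penalty $\int\varphi(\rho)$, and follow the Monge--Kantorovich gradient flow of $\beta\int U\rho+\int\varphi(\rho)$. For their power penalty $\varphi_m$, which satisfies $\varphi_m''(r)=r^{m-2}$, this flow is
\begin{equation}\label{pde0}
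\pa_t\rho=\beta\dive(\rho\na U)+\Delta(\alpha(\rho)\rho),\qquad \alpha(r)=r^{m-1}/m .
\end{equation}
We always take $0<m<1$, so that isolated particles are hot and crowded ones are cold. The convergence theorem of \cite{BMV} concerns the mean-field equation on the circle, with a penalty obtained by gluing $\varphi_m$ to $\varphi_2$.

\paragraph{The finite swarm}
An algorithm has to estimate $\rho$ from finitely many particles. Section 4.2 of \cite{BMV} proposes the system\footnote{The factor $2$ matches \eqref{pde0}. Omitting it, as in \cite{BMV}, changes $\beta$ and time by constant factors.}
\begin{equation}\label{sde}
dX_i=-\beta\na U(X_i)\,dt+\sqrt{2\alpha\big(K_h*\pi_t(X_i)\big)}\,d\mathsf B_i,\qquad
\pi_t=\frac1N\sum_{i=1}^N\delta_{X_i(t)},
\end{equation}
where $K_h$ is a kernel of bandwidth $h$. That paper ends with the conjecture that some schedules $\beta_t\to\infty$, $h_t\to0$, $N_t\to\infty$ make $\pi_t$ concentrate on the global minimizers.

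We prove this conjecture for the power penalties, and we identify the schedules that work. Set
\begin{equation}\label{Pi}
q=\frac1{1-m},\qquad \Pi_1=\beta h^{2-d(1-m)},\qquad \Pi_2=\frac{\beta}{(Nh^d)^{1-m}},\qquad \Pi=\max(\Pi_1,\Pi_2).
\end{equation}
\begin{itemize}
\item[(a)] A nondegenerate local minimum retains a positive fraction of the swarm for a time at least of order $\max\{\beta^{q-1},\beta^{-1}e^{c\Pi}\}$ (Theorem \ref{t:slow}).
\item[(b)] If $\Pi$ is below a constant, then from any initial configuration all but a fraction $O(\beta^{-q})$ of the particles are nearly optimal after a time $O(\beta^{q-1})$ (Theorem \ref{t:main}).
\item[(c)] With $\beta_t\sim t^{\mathsf b}$, $h_t\sim t^{-\mathsf a}$ and $N_t\sim t^{\mathsf n}$, the swarm converges almost surely if
\begin{equation}\label{bstar}
\mathsf b<\mathsf b^*:=\min\Big\{\frac{1-m}m,\ \mathsf a\big(2-d(1-m)\big),\ (\mathsf n-\mathsf ad)(1-m)\Big\},
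\end{equation}
and fails in general if $\mathsf b>\mathsf b^*$ (Theorem \ref{t:anneal}).
\end{itemize}
For $m\le1-2/d$ one has $\Pi\ge\beta$, so no choice of $N$ and $h$ avoids exponential times.

\paragraph{The key to convergence: clusters radiate}
The free energy of an empirical measure is infinite, and \eqref{sde} has no known invariant law or comparison principle. We therefore do not use the functional inequality conjectured in \cite{BMV}, and work on the particles directly.

We rescale mass so that the dilute gas between the wells has density of order one. The total mass then tends to infinity. In the limit, the swarm solves a fast diffusion equation outside a set $\Sigma$ of infinite clusters. A cluster is cold, so it might absorb particles and emit none, and this is the mechanism of trapping when $\Pi_1$ is large. When $\Pi$ is small we show, by induction on spatial scales, that the density near $\Sigma$ is at least $c\,\mathrm{dist}(\cdot,\Sigma)^{-2q}$. An entropy inequality then forces any cluster above the minimal level to lose mass at a rate bounded below.

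The constants come from compactness arguments. They depend on $U$ and $d$ and are not explicit. We do not treat curved manifolds, the glued penalty, or time discretization.

\paragraph{Related works}
Le and Miclo \cite{LM} prove convergence of the mean-field swarm on finite sets. Huang and Malik \cite{HM} study a density-dependent temperature on $\R^d$ at fixed $\beta$, and Aubert \cite{Aub} adds a control which makes the law follow the curve of equilibria. These theorems concern the nonlinear process rather than finitely many particles. Noise driven by the values of $U$ is used in \cite{DGLT,ERY}, with algebraic rates in \cite{ERY}. Particle and nonlocal approximations of nonlinear diffusions on bounded time intervals are studied in \cite{Oel,JM} and, for fast diffusion, in \cite{HJV,CJT,CESW}.

Several ideas below are borrowed. The local mass estimate and the local $L^1$ comparison are those of Herrero and Pierre \cite{HP}. Radiation from points of infinite mass was studied for the fast diffusion equation by Chasseigne and V\'azquez \cite{CV}. Varadhan \cite{Var} used the evolution of a Green energy to identify a hydrodynamic limit, and monotonicity in $H^{-1}$ goes back to Brezis \cite{Bre}. Compactness applied scale by scale is in the spirit of Avellaneda and Lin \cite{AL}.

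\section{Presentation of the problem}

\subsection{The swarm and its normalization}

The following assumptions hold throughout.

\medskip\noindent
{\bf Assumption (A).} The function $U:\TT\to\R$ is $C^\infty$ and not constant.

\medskip\noindent
{\bf Assumption (B).} The kernel $K$ is a $C^\infty$ even probability density supported in $[-1/4,1/4]^d$, with $K(0)>0$.

\medskip
We take $h\in(0,1]$ and write $W_h=h^{-d}W(\cdot/h)$ for any function $W$. The $\mathsf B_i$ are independent Brownian motions. Since $K_h*\pi_t(X_i)\ge K(0)/(Nh^d)$, the system \eqref{sde} is a smooth elliptic diffusion on $\TT^N$. Positive constants $c,C$ may change from line to line. They never depend on $\beta,h,N$ or the initial configuration. We write $B_R=B(0,R)$.

Given $\tau\in(0,1]$, to be chosen later, set
\[
\kappa=2q-d,\quad V=\tau U,\quad s=\beta t/\tau,\quad \M=(m\beta/\tau)^q,\quad \omega=\M/N,
\]
\[
\mu_s=\M\pi_t,\qquad Z=K_h*\mu,\qquad \lambda=\mu/Z,\qquad p=Z^{m-1}\mu=Z^m\lambda .
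\]
Thus each particle has mass $\omega$, the total mass is $\M$, and $\kappa>0$ exactly when $m>1-2/d$. In the time $s$,
\begin{equation}\label{sde2}
dX_i=-\na V(X_i)\,ds+\sqrt{2Z(X_i)^{m-1}}\,d\mathsf B_i .
\end{equation}
It\^o's formula gives, with a martingale $\cN$,
\begin{equation}\label{ito}
d\br{\mu,f}=\big(\br{\mu,\pa_sf-\na V\cdot\na f}+\br{p,\Delta f}\big)ds+d\cN,\qquad d[\cN]=2\omega\br{p,|\na f|^2}\,ds .
\end{equation}

Fix an integer $k\ge4q+d$. For $a<a'$, let $T_{a,a'}$ be the function equal to $0$ below $a$ and to $1$ above $a'$, with derivative proportional to $((t-a)(a'-t))^k$ in between. Such a \emph{ramp} $T$ satisfies
\begin{equation}\label{ramp}
T'+|T''|\le C\,(T')^m .
\end{equation}

The measure $\lambda$ is dominated by Lebesgue measure above the scale $h$, whatever the configuration.

\begin{lem}[Bounds valid for every configuration]\label{l:cell}
Every ball of radius $R$ has $\lambda$-measure at most $C(R+h)^d$. If $\chi\ge0$ is supported in such a ball, then
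\begin{equation}\label{jensen}
\br{p,\chi^m}\le C(R+h)^{d(1-m)}\br{\mu,\chi}^m .
\end{equation}
Let $W$ be bounded with compact support. For $1\le r\le\infty$, the map $f\mapsto W_h*(f\lambda)$ is bounded from $L^r(\lambda)$ to $L^r(dx)$ and to $L^r(\lambda)$, uniformly in $h$ and $\mu$. If $H\ge0$ and $1/r_0+1/r_1+1/r_2=2$, then
\begin{equation}\label{young}
\iint (H*|W_h|)(x-y)\,|f(x)g(y)|\,\lambda(dx)\lambda(dy)\le C\|H\|_{L^{r_0}}\|f\|_{L^{r_1}(\lambda)}\|g\|_{L^{r_2}(\lambda)} .
\end{equation}
\end{lem}

\begin{proof}
On a cube $Q$ of side $ch$ we have $Z\ge\frac12K(0)h^{-d}\mu(Q)$, hence $\lambda(Q)\le Ch^d$. This gives the first claim, and \eqref{jensen} is H\"older's inequality for $\int(\chi Z)^md\lambda$. The operator bounds follow from the first claim for $r=1,\infty$, and then by interpolation. For \eqref{young}, bound $|W|$ by $\mathbf 1_B*\mathbf 1_B$ with a large ball $B$, move one factor onto each of $|f|\lambda$ and $|g|\lambda$, and use Young's inequality.
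\end{proof}

\subsection{Three obstructions to convergence}

\begin{theorem}[Lower bound on the running time]\label{t:slow}
Let $m\in(0,1)$, let $x_1$ be a nondegenerate local minimizer of $U$, and let $\mathcal O$ be a neighborhood of $x_1$. Start all the particles at $x_1$. There are $c,C>0$ such that, for all $\beta\ge C$, $N\ge1$ and $h\in(0,1]$,
\[
\EE\,\pi_t(\mathcal O)\ge c\qquad\text{for all }t\le c\max\{\beta^{q-1},\ \beta^{-1}e^{c\Pi}\}.
\]
If $m\ne1-2/d$, the same holds for independent uniform initial positions.
\end{theorem}

Take $\tau=1$ and $x_1=0$. Choose $\gamma>0$ and $R_0\le1/4$ with $B_{R_0}\subset\mathcal O$ and $x\cdot\na U(x)\ge2\gamma|x|^2$ on $B_{R_0}$. Choose $c_1\le R_0$ with $K\ge K(0)/2$ on $B_{2c_1}$, and put $R_1=c_1h$. Let $T=T_{1/2,1}$ and $f_R(x)=T(|x|/R)$.

\begin{lem}[Escape from a well]\label{l:trap}
{\rm(i)} If $R(s)\in[R_1/2,R_0]$ and $-\gamma\le\dot R/R\le0$, then $\frac d{ds}\EE\br{\mu_s,f_{R(s)}}\le CR(s)^{-\kappa}$.

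{\rm(ii)} Let $R\le R_0$ and $\Theta\ge C$. Suppose that a particle $X$ starts in $B_{R/2}$ and that, before a stopping time $\sigma$, it stays in $B_R$ with $Z(X)^{m-1}\le R^2/\Theta$. Then for any $\bar s>0$, outside an event of probability $2(1+\bar s)e^{-c\Theta}$,
\[
|X_s|^2\le e^{-4\gamma s}R^2/4+R^2/32\qquad\text{for all }s\le\bar s\wedge\sigma .
\]
\end{lem}

\begin{proof}
(i) Put $\chi=T'(|x|/R)$ and $A=\br{\mu,\chi}$. We have $\pa_sf_R-\na U\cdot\na f_R\le-\gamma\chi/2$. By \eqref{ito}--\eqref{jensen}, the drift of $\br{\mu,f_R}$ is at most $CR^{d(1-m)-2}A^m-\gamma A/2\le CR^{-\kappa}$.

(ii) Before $\sigma$ we have $d|X|^2\le(-4\gamma|X|^2+CR^2/\Theta)ds+d\cN$, with $d[\cN]\le8R^4\Theta^{-1}ds$. On each unit interval, the stopped martingale oscillates by more than a given small multiple of $R^2$ with probability at most $2e^{-c\Theta}$. Outside these events, integrate the inequality against $e^{4\gamma s}$.
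\end{proof}

\begin{proof}[Proof of Theorem \ref{t:slow}]
\emph{Cooling.} Lemma \ref{l:trap}(i) with $R=R_0$ gives
\begin{equation}\label{leak}
\EE\br{\pi_t,f_{R_0}}\le\EE\br{\pi_0,f_{R_0}}+C\beta^{1-q}t .
\end{equation}
This proves the claim for $t\le c\beta^{q-1}$. It remains to treat the case where $\Pi$ is large.

\emph{Population.} Each particle counts itself, so $Z(X_i)^{m-1}\le C/\Pi_2$. If $\Pi_2$ is large, Lemma \ref{l:trap}(ii) shows that a particle starting in $B_{R_0/2}$ stays in $B_{R_0}$ until $s=e^{c\Pi_2}$ with probability at least $1/2$.

\emph{Bandwidth.} Let $\Pi_1$ be large. For uniform initial data, apply Lemma \ref{l:trap}(i) with $R(s)=R_0e^{-\gamma s}$, up to the time $s_1$ at which $R=R_1/2$. The expected fraction lost is at most $C\M^{-1}\int_0^{s_1}R^{-\kappa}ds$. This is $O(\Pi_1^{-q})$ if $\kappa>0$ and $O(1/\M)$ if $\kappa<0$. Hence the expected fraction in $B_{R(s)}$ stays above a constant $2c_2$ until $s_1$. With probability at least $c_2$, a fraction at least $c_2$ of the particles then lies in $B_{R_1/2}$. For the start at $x_1$, this holds with $s_1=0$.

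Mark these particles, and let $\sigma$ be the first time by which more than half of them have reached $\pa B_{R_1}$. Before $\sigma$, those which have not done so satisfy $Z\ge c\M h^{-d}$, that is,
\begin{equation}\label{cold}
Z(X_i)^{m-1}\le CR_1^2/\Pi_1 .
\end{equation}
By Lemma \ref{l:trap}(ii), each marked particle reaches $\pa B_{R_1}$ by time $\sigma\wedge(s_1+e^{c\Pi_1})$ with conditional probability at most $1/4$. By Markov's inequality, $\sigma>s_1+e^{c\Pi_1}$ with conditional probability at least $1/2$.
\end{proof}

\section{Global convergence of a finite swarm}

\subsection{Main theorem}

\begin{theorem}[Global optimization in optimal time]\label{t:main}
Let $(1-2/d)_+<m<1$ and $\eta>0$. There are $c,C,\delta>0$ with the following property. If $\beta\ge C$ and $\Pi\le c$, then for every initial configuration, with probability at least $1-e^{-\beta^\delta}$,
\[
\pi_t\big(U\ge\min U+\eta\big)\le C\beta^{-q}\qquad\text{for all }t\in[C\beta^{q-1},e^{\beta^\delta}].
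\]
More precisely, there is a continuous $F:\TT\to[0,1]$, independent of $\beta,h,N$ and equal to $1$ on $\{U\ge\min U+\eta\}$, such that with this probability
\begin{equation}\label{drift}
\br{\pi_t,F}\le\max\big\{C\beta^{-q},\ \br{\pi_0,F}+C\beta^{-q}\log\beta-c\beta^{1-q}t\big\}\qquad\text{for all }t\le e^{\beta^\delta}.
\end{equation}
\end{theorem}

\begin{remark}[Orders of magnitude]
The time $\beta^{q-1}$ is optimal by Theorem \ref{t:slow}. The residual mass $\beta^{-q}$ is of the same order as for the stationary solution $((1-m)\beta(U-\mathrm{const}))^{-q}$ of \eqref{pde0}. The smallest swarm allowed by the theorem has $h\asymp\beta^{-q/\kappa}$ and $N\asymp\beta^{2q^2/\kappa}$. The two theorems leave open only the window $c<\Pi<C\log\beta$.
\end{remark}

\begin{remark}[Rate for the objective]
Suppose that the global minimizers are nondegenerate. For small $\eta$ we have $|\na U|^2\ge c(U-\min U)-CF$. By \eqref{ito}, \eqref{jensen} and \eqref{drift}, the error $y(t)=\EE\br{\pi_t,U}-\min U$ satisfies $\dot y\le-c\beta y+C$ on $[C\beta^{q-1},e^{\beta^\delta}]$. Hence $y\le C/\beta$ after one more unit of time.
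\end{remark}

In the rest of this section $\kappa>0$ and $\M\ge1$. We put
\[
\eps=\max(\M h^\kappa,\ \omega h^{-d})=(m\Pi/\tau)^q,\qquad \iota=\M^{-1/(4\kappa)},
\]
and assume $\eps\le1$. By the exponential martingale inequality, any continuous local martingale $\cN$ starting at $0$ satisfies, outside an event of probability $2\exp(-\iota^{-2})$,
\begin{equation}\label{mart}
|\cN_s|\le\iota+\iota^{-3}[\cN]_s\qquad\text{for all }s.
\end{equation}

\subsection{Local limits of the swarm}

A \emph{frame} is a triple $(s_0,z,r)$ with $s_0\ge0$, $z\in\TT$ and $\M^{-1/\kappa}\le r\le1$. Let $\dot z_s=-\na V(z_s)$ with $z_0=z$. To view the swarm in the frame, lift it periodically to $\R^d$, place the particles at $(X_i(s_0+s)-z_s)/r$, give them mass $r^\kappa\omega$, and use the bandwidth $h/r$. This multiplies $Z$ by $r^{2q}$. Since $2q(m-1)=-2$, equation \eqref{sde2} is preserved, with $-\na V$ replaced by
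\[
b(s,y)=-r^{-1}\big(\na V(z_s+ry)-\na V(z_s)\big).
\]
We have $b(s,0)=0$ and $|\na b|\le\tau\|\na^2U\|_\infty$. All derivatives of $b$ are $O(\tau)$ on compact sets, uniformly in the frame.

In a frame we keep the letters $\mu,Z,\lambda,p,\omega,h$ for the rescaled objects, while $\eps$ and $\iota$ are unchanged. Then
\begin{equation}\label{small}
h\le\eps^{1/\kappa},\qquad \omega h^{-d}\le\eps,\qquad \omega\le\omega h^{1-d}\le\iota^4 .
\end{equation}
For the last bound, note that rescaling multiplies $\omega h^{1-d}$ by $r^{2q-1}\le1$, and that the original bandwidth is at most $\iota^4$. Lemma \ref{l:cell} remains valid. So does \eqref{ito}, with the bracket bounded by $C\omega\br{p,|\na f|^2}ds$, where $C$ accounts for the periodic copies meeting the support of $f$.

By a \emph{solution} of
\begin{equation}\label{fde}
\pa_su=\Delta u^m-\dive(ub)
\end{equation}
in an open set, we mean a nonnegative distributional solution which is locally in $L^{1+m}\cap L^\infty_sL^1_y$.

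\begin{pro}[Local limits]\label{p:limit}
Consider swarms with $\M_n\to\infty$ and $\eps_n\to0$, and with arbitrary $\tau_n$ and initial data. View each in a deterministic frame during a fixed bounded open interval $I$. Let $\mathcal A_n$ be events of probability at least $\exp(-\iota_n^{-3/2})$. Along a subsequence, $b_n\to b$ in $C^\infty_{\rm loc}$, and one can select an outcome in each $\mathcal A_n$ so that the following holds.

The set $I\times\R^d$ splits into an open set $\Omega$ and its complement $\Sigma$, both unions of trajectories of $b$, and:
\begin{itemize}
\item[\rm(i)] If $(s_n,y_n)\to(s,y)\in\Sigma$, then $\mu^n_{s_n}(B(y_n,\varrho))\to\infty$ for every $\varrho>0$.
\item[\rm(ii)] There is a solution $u$ of \eqref{fde} in $\Omega$ such that $Z^n\to u$ in $L^{1+m}_{\rm loc}(\Omega)$ and $p^n\rightharpoonup u^m$ as measures on $\Omega$. For $f\in C_c(\Omega)$, the function $s\mapsto\br{\mu^n_s,f}$ converges uniformly to a continuous version of $\int uf\,dy$.
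\end{itemize}
\end{pro}

\begin{proof}
The proof uses a countable list of martingales, which can be fixed in advance. For large $n$ we may select an outcome in $\mathcal A_n$ at which the first $\lfloor1/\iota_n\rfloor$ of them satisfy \eqref{mart}. The rest of the argument is deterministic. We extract subsequences freely and usually omit $n$.

\medskip\noindent\emph{Step 1: local masses.}
Fix a smooth bump with values in $[0,1]$, positive exactly on the unit ball. Take any rational translate and dilate of it, and transport it from any rational time by $\pa_s\zeta+b_n\cdot\na\zeta=0$. We call $\chi=\zeta^k$ a \emph{cutoff}. It converges as $n\to\infty$. Since $k\ge4q$,
\begin{equation}\label{cut}
\chi+|\na\chi|+|\Delta\chi|\le C\chi^{2m/(1+m)}\le C\chi^m .
\end{equation}
By \eqref{ito}, \eqref{jensen} and \eqref{small}, the process $(1+\br{\mu,\chi})^{1-m}$ has bounded drift and bracket $O(\iota^4)$. Its oscillation on $I$ is therefore bounded. Along a subsequence, each $\br{\mu_s,\chi}$ either tends to infinity uniformly on $I$ or stays uniformly bounded. Let $\Omega$ be the union of the limiting tubes $\{\chi>0\}$ of the second kind. This gives (i), and the masses are locally bounded in $\Omega$, uniformly in time.

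Apply \eqref{ito} to a countable family of test functions that is dense with control of supports. For those supported in $\Omega$, the function $\br{\mu_s,f}$ is uniformly Lipschitz in $s$ up to $o(1)$. We obtain limit measures $\mu\rightharpoonup u$ and $p\rightharpoonup\bar p$ on $\Omega$, the uniform convergence in (ii), and
\[
\pa_su=\Delta\bar p-\dive(ub).
\]

\noindent\emph{Step 2: an energy estimate.}
Let $\chi$ be a cutoff and let $\vartheta(s)$ be a rational translate and dilate of a bump in time. Assume that $\vartheta\chi$ is supported in a compact cylinder in $\Omega$ of spatial diameter less than $1$. No particle has two periodic copies there. Every point of $\Omega$ is covered by such a pair.

Let $W$ be a smooth, even, compactly supported probability density; countably many will be used. Let $g_t$ be the heat kernel of $\Delta$. For rational $\varsigma\in(0,1]$ put $\Gamma=\int_0^\varsigma g_t\,dt$, so that $-\Delta\Gamma=\delta_0-g_\varsigma$. Define
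\[
\nu=\chi\mu,\qquad \psi=\Gamma*W_h*\nu,\qquad E=\tfrac12\br{\nu,\psi},\qquad D=\int\chi^2Z^{1+m}d\lambda .
\]
It\^o's formula gives
\begin{equation}\label{dE}
dE=\Big(-\br{p,\chi(W_h*\nu-g_\varsigma*W_h*\nu)}+\br{p,2\na\chi\cdot\na\psi+\psi\Delta\chi}+\br{\nu,b\cdot\na\psi}+O(\eps)\Big)ds+d\cN .
\end{equation}
The term $O(\eps)$ is the diagonal contribution $\omega\br{p,|\na\chi|^2(\Gamma*W_h)(0)-\chi^2\Delta(\Gamma*W_h)(0)}$, which is $O(\omega h^{-d})$.

Choose $\theta<1$ with $\theta m>1-2/d$ and $\theta\ge\frac12+\frac m{1+m}$. Write $\chi Z=(\chi Z^{(1+m)/2})Z^{(1-m)/2}$. H\"older's inequality and the mass bound give, for norms with respect to $\lambda$,
\[
\|\chi Z\|_{\frac2{2-m}}\le CD^{1/2},\qquad \|\chi Z\|_{\frac2{2-\theta m}}\le CD^{\theta/2},\qquad \|\chi^{\frac{2m}{1+m}}Z^m\|_{1+\frac1m}=D^{\frac m{1+m}} .
\]
By the scaling of $g_t$, as $\varsigma\to0$ the functions $\Gamma$ and $|y||\na\Gamma|$ tend to $0$ in $L^{1/(\theta m)}$. Likewise $\Gamma$ and $\na\Gamma$ tend to $0$ in $L^{r_0}$, where $1/r_0=1-\frac{m(1-m)}{2(1+m)}>1-\frac1d$. For the drift term, we use
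\[
\br{\nu,b\cdot\na\psi}=\frac12\iint(b(y)-b(y'))\cdot\na(\Gamma*W_h)(y-y')\,\nu(dy)\nu(dy')
\]
and $y_j\pa_i(\Gamma*W_h)=(y_j\pa_i\Gamma)*W_h+\Gamma*(\pa_i(y_jW))_h$. Then \eqref{young} yields
\begin{equation}\label{errs}
E+|\br{\nu,b\cdot\na\psi}|+\br{p,\chi^{\frac{2m}{1+m}}(\psi+|\na\psi|)}\le o_\varsigma(1)(1+D)^\theta ,
\end{equation}
where $o_\varsigma(1)$ is bounded and tends to $0$ with $\varsigma$, uniformly in $n$. Since $\Gamma+|\na\Gamma|\le C|y|^{1-d}$, we also have $\psi+|\na\psi|\le Ch^{1-d}$. By \eqref{small}, \eqref{cut} and \eqref{errs},
\[
d[\cN]=2\omega\br{p,|\na(\chi\psi)|^2}\,ds\le C\iota^4(1+D)\,ds .
\]
Take an integer $l\ge1/(1-\theta)$. Integrate \eqref{dE} against $\vartheta^l$, and apply \eqref{mart} to $\int\vartheta^ld\cN$. We get
\begin{multline}\label{key}
\Big|\int\vartheta^l\br{p,\chi(W_h*\nu-g_\varsigma*W_h*\nu)}\,ds\Big|\\
\le o_\varsigma(1)\int\big(\vartheta^l(1+D)\big)^\theta ds+C(\eps+\iota)\Big(1+\int\vartheta^lD\,ds\Big).
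\end{multline}

First take $W=K$ and $\varsigma=1$. The term containing $g_1$ is bounded. Since $Z\le Ch^{-d}$ on the cylinder,
\[
K_h*\nu\ge(\zeta-Ch)_+^kZ\ge2^{-k}\chi Z-C .
\]
Thus $\br{p,\chi K_h*\nu}\ge2^{-k}D-C$. As $\theta<1$, \eqref{key} gives $\int\vartheta^lD\,ds\le C$.

So $Z^{1+m}\lambda\,ds$ is locally bounded in $\Omega$. By Lemma \ref{l:cell}, $W_h*\mu$ is locally bounded in $L^{1+m}$, both for $dy\,ds$ and for $\lambda\,ds$, and $W_h*p$ is locally bounded in $L^{1+1/m}$. Hence $u\in L^{1+m}_{\rm loc}$ and $\bar p\in L^{1+1/m}_{\rm loc}$.

\medskip\noindent\emph{Step 3: convergence of a product.}
For fixed $\varsigma$, the function $g_\varsigma*W_h*\nu$ converges uniformly on the cylinder to $g_\varsigma*(\chi u)$. Also $|W_h*\nu-\chi W_h*\mu|\le Ch\,W_h*\mu$. Let $n\to\infty$ and then $\varsigma\to0$ in \eqref{key}. We find that every weak limit of $(W_h*\mu)p$ has the same integral as $\bar pu$ against $\vartheta^l\chi^2$. In coordinates following the flow, these test functions form an approximate identity, up to normalization. Therefore
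\begin{equation}\label{prod}
(W_h*\mu)\,p\rightharpoonup e:=\bar pu\qquad\text{in }\Omega .
\end{equation}

\noindent\emph{Step 4: identification of $\bar p$.}
For small rational $\delta$, let $w$ be a smooth even probability density supported in $B_\delta$. Put
\[
\rho=w_h*\mu,\qquad \hat K(y)=\sup_{B(y,2\delta)}K,\qquad \hat Z=\hat K_h*\rho .
\]
Then $\int\hat K\le1+C\delta$ and, for a fixed ball $B$,
\begin{equation}\label{hat}
0\le\hat Z(y)-Z(x)\le C\delta\,(\mathbf 1_B)_h*\mu(x)\qquad\text{if }|x-y|\le\delta h .
\end{equation}
Denote weak limits of measures on $\Omega$ by bars. Apply \eqref{prod} with $W=w*w$ and with $W=K$, and use the left inequality in \eqref{hat}. This gives the first two inequalities below; the third is Jensen's:
\[
\ol{\rho^2\hat Z^{m-1}}\le e\le\ol{\rho\hat Z^m},\qquad \ol{\hat Z^{1+m}}\le(1+C\delta)\,\ol{\rho^{1+m}} .
\]
Since $\rho^{1+m}\le\frac{1+m}2\rho^2\hat Z^{m-1}+\frac{1-m}2\hat Z^{1+m}$, it follows that
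\begin{equation}\label{near}
\ol{\hat Z^{1+m}}\le(1+C\delta)e,\qquad\text{and hence}\qquad \ol{(\rho-\hat Z)^2\hat Z^{m-1}}\le C\delta e .
\end{equation}
By Cauchy--Schwarz, $\ol{|\rho-\hat Z|}$ has mass $O(\sqrt\delta)$ on compact sets.

For $\ell>0$, the function $a(z)=\max(z,\ell)^{m-1}$ is bounded and Lipschitz, and $p\le a(Z)\mu+\ell^m\lambda$. By \eqref{hat}, $|a(Z(x))-a(\hat Z(y))|\le C_\ell\,(\delta(\mathbf 1_B)_h*\mu(x))^m$. By Step 2, the limits of $a(Z)\mu$ and $a(\hat Z)\rho$ therefore differ locally by $O_\ell(\delta^m)$. Finally, $a(\hat Z)\rho\le\hat Z^m+C_\ell|\rho-\hat Z|$, and $\ol{\hat Z^m}\le((1+C\delta)u)^m$ by concavity. Letting $\delta\to0$ and then $\ell\to0$ gives $\bar p\le u^m$.

Now $Z\rightharpoonup u$ and $Z\le\hat Z$, so convexity and \eqref{near} give
\[
u^{1+m}\le\ol{Z^{1+m}}\le\bar pu\le u^{1+m}.
\]
Thus $\bar p=u^m$, and $Z\to u$ strongly by the uniform convexity of $L^{1+m}$.
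\end{proof}

\subsection{Some estimates for the limit equation}

Our solutions are only distributional. The next lemma justifies the chain rule. Let $P_j$ be smooth and odd, with $P_j'>0$, $P_j'\ge m$ on $[0,1]$, and $P_j(z)=z^m$ for $z\ge1/j$.

\begin{lem}[Smooth approximation]\label{l:approx}
Near each point, a solution $u$ of \eqref{fde} with smooth $b$ is the $L^1$ limit of smooth real-valued solutions of $\pa_su_j=\Delta P_j(u_j)-\dive(u_jb)$.
\end{lem}

\begin{proof}
Take a smooth $\chi\ge0$ with small support, transported by $b$ and equal to $1$ near the point. Work on a short time interval starting at a time when $\tilde u=\chi u$ is in $L^{1+m}$. Regard $\tilde u$ as a function on a torus, to which $b$ is extended smoothly. Then
\[
\pa_s\tilde u=\Delta\tilde u^m-\dive(\tilde ub)+f,\qquad f=\chi\Delta u^m-\Delta(\chi^mu^m)\in L^{1+1/m}_sW^{-2,1+1/m}_y,
\]
and $f$ vanishes near the point. Choose smooth $f_j\to f$ in this space, all vanishing on a fixed neighborhood of the point. Let $u_j$ solve the regularized equation with source $f_j$ and with smooth initial data converging in $L^{1+m}$ to those of $\tilde u$. It exists and is smooth, by the maximum principle and the uniformly parabolic theory \cite{LSU}.

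Put $w=u_j-\tilde u$. Its spatial mean $\bar w$ tends to $0$ uniformly. Let $\psi=\mathcal G*w$, where $\mathcal G$ is the Green function of $-\Delta$. Then
\[
\frac12\frac d{ds}\|\na\psi\|_2^2+\int(P_j(u_j)-\tilde u^m)(w-\bar w)=\mathcal B(w)+\br{f_j-f,\psi},
\]
where $\mathcal B(w)=\frac12\iint(b(y)-b(y'))\cdot\na\mathcal G(y-y')w(y)w(y')$. To justify this identity, replace $\mathcal G$ by $g_\varsigma*\mathcal G$ and let $\varsigma\to0$. The kernels $\mathcal G$ and $|y||\na\mathcal G|$ lie in $L^{1/m}$ and their regularizations converge there. So both quadratic forms are continuous on $L^{2/(2-m)}$ and pass to the limit, since $\|w\|_{2/(2-m)}^2\le\|w\|_{1+m}^{1+m}\|w\|_1^{1-m}$ is integrable in time.

For smooth $w$, substituting $w=\bar w-\Delta\psi$ in $\mathcal B(w)=\int wb\cdot\na\psi$ and integrating by parts gives $\mathcal B(w)\le C(\|\na\psi\|_2^2+\bar w^2)$. This extends by density. Also $\|\psi\|_{W^{2,1+m}}\le C\|w\|_{1+m}$. With $P(z)=|z|^m\operatorname{sign}z$, Gronwall's lemma gives
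\[
\iint(P(u_j)-P(\tilde u))(u_j-\tilde u)\le o(1)\big(1+\|u_j\|_{L^{1+m}}\big).
\]
Hence $u_j$ is bounded in $L^{1+m}$ and the left side tends to $0$. So $u_j\to\tilde u$ in measure, and then in $L^1$.
\end{proof}

Let $Q=(1,3)\times B_{1/4}$.

\begin{lem}[Comparison, positivity and entropy]\label{l:pde}
Let $u$ be a solution of \eqref{fde}. The differential inequalities below hold in distributions.
\begin{itemize}
\item[\rm(i)] If $b=0$ and $v$ is a smooth positive solution, then $\pa_s(v-u)_+\le\Delta(v^m-u^m)_+$.
\item[\rm(ii)] For $c_0\in(0,1]$ there is $\eta_0=\eta_0(c_0,d,m)>0$ such that, if $u$ is a solution in $Q$, $|b|+|\na b|\le1$ there, and $\iint_Q(c_0-u)_+\le\eta_0$, then $u\ge c_0/4$ a.e.\ in $(3/2,5/2)\times B_{1/8}$.
\item[\rm(iii)] Let $b=-\na V$ and let $T$ be a ramp. Put $G(x,z)=T(V(x)-mq\,z^{m-1})$ for $z>0$, $G=0$ for $z\le0$, and
\[
S(x,z)=\int_0^zG(x,t)\,dt,\qquad \Psi(x,z)=\int_0^zG(x,t)\,mt^{m-1}dt .
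\]
There is $c=c(T,V,m)>0$ such that these functions, evaluated at $(x,u)$, satisfy
\begin{equation}\label{entropy}
\pa_sS\le\Delta\Psi+\dive(S\na V)-c|\na G|^2 .
\end{equation}
\end{itemize}
\end{lem}

\begin{proof}
Each differential inequality is local. We prove it for the $u_j$ of Lemma \ref{l:approx} and pass to the limit. All nonlinearities have at most linear growth, and the gradient terms are lower semicontinuous.

(i) Locally $P_j(v)=v^m$ for large $j$, and the claim is Kato's inequality.

(ii) For $a\in(0,1]$, let $H$ vanish on $[a,\infty)$ with $H''=\mathbf 1_{[0,a]}$. Multiply the equation by $H'(u_j)$ and use $P_j'\ge m$. In the limit,
\[
\pa_sH(u)+m|\na(a-u)_+|^2\le\Delta\Phi-\dive(H(u)b)+C\mathbf 1_{u<a},
\]
with $H(u)=\frac12(a-u)_+^2$ and $0\le\Phi\le\mathbf 1_{u<a}$. We now run De Giorgi's iteration. Take the levels $a_i=\frac{c_0}4(1+2^{-i})$ and cylinders $Q_i$ shrinking geometrically from $Q$ to $(3/2,5/2)\times B_{1/8}$. Put $A_i=|Q_i\cap\{u<a_i\}|$. If $\zeta_i$ is a cutoff between $Q_{i+1}$ and $Q_i$, testing with $\zeta_i^2$ shows that $f_i=\zeta_i(a_i-u)_+$ satisfies
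\[
\operatorname*{ess\,sup}_s\int f_i^2+\iint|\na f_i|^2\le C4^iA_i .
\]
The parabolic Sobolev inequality bounds $\iint f_i^{2+4/d}$ by $C(4^iA_i)^{1+2/d}$. Hence $A_{i+1}\le C^{i+1}A_i^{1+2/d}$. Since $A_0\le2\eta_0/c_0$, we get $A_i\to0$ if $\eta_0$ is small.

(iii) The function $G(x,z)$ vanishes for $z\le z_0$, for some $z_0>0$. For $j>1/z_0$ we may thus compute as if $u$ were a smooth positive solution. With $\xi=V-mq\,u^{m-1}$, the equation is $\pa_su=\dive(u\na\xi)$, so
\[
\pa_sS=\dive(Gu\na\xi)-T'(\xi)u|\na\xi|^2 .
\]
From $mz^{m-1}\na_xG=z\,\pa_zG\,\na V$ we get $\na_x\Psi=(zG-S)\na V$, and therefore $Gu\na\xi=\na[\Psi(x,u)]+S\na V$. Finally, $T'(\xi)u|\na\xi|^2\ge z_0|\na G|^2/\|T'\|_\infty$.
\end{proof}

We also use the following known facts on the equation $\pa_sv=\Delta v^m$ in $\R^d$, for $(1-2/d)_+<m<1$. Let $v_0\ge0$ be bounded, supported in $B_2$, with $\int v_0=1/2$. The Cauchy problem has a bounded solution $v\in C([0,\infty);L^1_{\rm loc})$, smooth and positive for $s>0$ \cite{HP}. Moreover
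\begin{equation}\label{pos}
v\ge c_0\quad\text{on }[1/2,3]\times B_1,
\end{equation}
where $c_0\in(0,1]$ depends only on $d$ and $m$. This is the local positivity estimate of Bonforte and V\'azquez \cite{BV}, recalled in \cite[Section 1]{BV2}. We fix this $c_0$ and the corresponding $\eta_0$ of Lemma \ref{l:pde}(ii).

\subsection{Radiation from clusters}

Assume from now on that $\tau\|\na^2U\|_\infty\le1/5$. In any frame, the flow then changes distances by a factor less than $2$ during three units of time.

A ball $B(z,r)$ with $r\le1/4$ is \emph{heavy} at time $s$ if $\mu_s(B(z,r))\ge r^{-\kappa}$. This inequality is invariant under changes of frame. In the original coordinates it forces $r\ge\M^{-1/\kappa}$. A \emph{grid frame} is a frame $(s,z,r)$ in which $r\le1/4$ is a power of $2$ and $(s,z)$ lies in a fixed grid of mesh comparable to $\M^{-1-1/\kappa}$. Seen in any frame, this grid has mesh $O(1/\M)$.

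A grid frame is \emph{critical} if, at time $s$, the ball $B(z,r)$ is heavy and $B(z,r/2)$ is not. It is \emph{defective} if it is critical and, in that frame,
\[
\iint_Q(c_0-Z)_+>\eta_0 .
\]
In a limit of critical frames, $B_{1/2}$ has bounded mass at time $0$. Every trajectory meeting $\ol Q$ starts in $B_{1/2}$, so
\begin{equation}\label{Qreg}
\ol Q\subset\Omega .
\end{equation}
We write $\Sigma_s$ for the section of $\Sigma$ at time $s$.

\begin{lem}[No defects at small scales implies radiation]\label{l:rad}
In Proposition \ref{p:limit}, let the frames be $(s_n,z_n,r_n)$, with $r_n$ a power of $2$. Suppose that on $\mathcal A_n$ no grid frame with radius less than $r_n$ and time in $s_n+I$ is defective. Then, for every power of two $\varrho\le1/4$,
\[
u\ge\tfrac14c_0\,\varrho^{-2q}\quad\text{a.e.\ on }\big\{(s,y)\in\Omega:\ [s-2,s+1]\subset I,\ \mathrm{dist}(y,\Sigma_s)<\varrho/2\big\}.
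\]
\end{lem}

\begin{proof}
Take a point $(s,y)$ of this set and follow its trajectory back to $(s-2,y')\in\Omega$. Then $\mathrm{dist}(y',\Sigma_{s-2})<\varrho$. Choose grid points converging to $(s-2,y')$. For large $n$, the ball of radius $\varrho$ around them is heavy, by Proposition \ref{p:limit}(i). A ball of sufficiently small fixed radius is not heavy, because masses are locally bounded in $\Omega$ and $\kappa>0$. So, along a subsequence, these grid points define critical frames with a fixed relative radius $\varrho'\le\varrho$. By assumption they are not defective.

In these new frames, the limit is the solution
\[
u'(s',x)=\varrho'^{\,2q}\,u(s-2+s',\,y_{s'}+\varrho'x),
\]
where $y_{s'}$ is the trajectory issued from $(s-2,y')$. By \eqref{Qreg} and the strong convergence of $Z$, we have $\iint_Q(c_0-u')_+\le\eta_0$. Lemma \ref{l:pde}(ii) gives $u'\ge c_0/4$ near $(2,0)$. Thus $u\ge\frac14c_0\varrho'^{\,-2q}\ge\frac14c_0\varrho^{-2q}$ a.e.\ near $(s,y)$.
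\end{proof}

\begin{pro}[Absence of defects]\label{p:nodefect}
There are $\tau,\eps_1,C>0$ such that, if $\eps\le\eps_1$, $\M\ge1/\eps_1$ and $s_0\ge C\log\M$, then the probability that some grid frame with time in $[s_0,s_0+1]$ is defective is at most $\M^C\exp(-\iota^{-3/2})$.
\end{pro}

\begin{proof}
Call a defective frame $(s,z,r)$ with $s\ge4$ \emph{minimal} if no grid frame $(s',z',r')$ with $r'<r$ and $|s'-s|<4$ is defective. There are $O(\log\M)$ possible radii. So any defective frame with $s\ge C\log\M$ leads to a minimal one at time distance $O(\log\M)$. The number of candidates is polynomial in $\M$. It thus suffices to find $\tau$ and $\eps_1$ for which each grid frame is minimal with probability less than $\exp(-\iota^{-3/2})$.

Suppose this fails for $\tau=\eps_1=1/n$, for every large $n$. Apply Proposition \ref{p:limit} in the offending frames, with $I=(-4,4)$ and with $\mathcal A_n$ the event of minimality. Since $\tau_n\to0$, we have $b=0$ and $\Sigma=I\times\Sigma_0$. Set $u=+\infty$ on $\Sigma$. Lemma \ref{l:rad} applies for $s\in(0,3)$.

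We claim that $\int_{B_2}u(s)>1/2$ for almost every small $s>0$. If $\Sigma_0$ meets $\ol B_1$, Lemma \ref{l:rad} bounds this integral below by $c\varrho^{-\kappa}$ for arbitrarily small $\varrho$. Otherwise, take a continuous $f$ with values in $[0,1]$, supported in $B_2\setminus\Sigma_0$ and equal to $1$ on $\ol B_1$. The limit of $\br{\mu^n_s,f}$ is continuous in $s$, and it is at least $1$ at $s=0$ because $B_1$ is heavy. This proves the claim.

Choose such a time $s_1\in(0,1/2)$ which is also a Lebesgue point of $s\mapsto\min(u(s),j)\in L^1_{\rm loc}$ for every integer $j$. Take a bounded $v_0$ with $0\le v_0\le u(s_1)$, supported in $B_2$ and of mass $1/2$. Let $v$ solve the Cauchy problem from $v_0$ at time $s_1$. Since $v$ is bounded, Lemma \ref{l:rad} shows that $(v-u)_+$ vanishes near $\Sigma$. Hence the inequality of Lemma \ref{l:pde}(i) holds on all of $(s_1,3)\times\R^d$.

Test it with $\chi_R=\zeta(\cdot/R)^k$, where $\zeta$ is a bump equal to $1$ near $0$. The function $y(s)=\int(v-u)_+\chi_R$ has essential lower limit $0$ at $s_1$. Since $(v^m-u^m)_+\le(v-u)_+^m$, H\"older's inequality gives
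\[
y(s)\le CR^{d(1-m)-2}\int_{s_1}^sy^m,\qquad\text{hence}\qquad y\le CR^{-\kappa}.
\]
Letting $R\to\infty$ gives $u\ge v$. By \eqref{pos}, $u\ge c_0$ on $Q$. By \eqref{Qreg}, $\iint_Q(c_0-Z^n)_+\to0$. This contradicts the defectiveness of the frames.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}

Fix $\tau$ as in Proposition \ref{p:nodefect}. By Sard's theorem, there are levels
\[
\min V<a_0<a_1<\dots<a_5<\min(\min V+\tau\eta,\ \max V)
\]
such that $V$ has no critical point in the band $\{a_0\le V\le a_5\}$. Put
\[
F=T_{a_0,a_5}(V),\qquad \chi=T_{a_0,a_5}'(V),\qquad Y_s=\br{\mu_s,F},\qquad A_s=\br{\mu_s,\chi}.
\]
We have $\na V\cdot\na F\ge c\chi$. By \eqref{ito}--\eqref{jensen},
\begin{equation}\label{dY}
dY\le(CA^m-cA)\,ds+d\cN,\qquad d[\cN]\le C\iota^4A^m\,ds .
\end{equation}
By \eqref{mart}, for any $s_0$ and outside an event of probability $2\exp(-\iota^{-2})$,
\begin{equation}\label{up}
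Y_s-Y_{s_0}\le1+\int_{s_0}^s(C-cA)\qquad\text{for all }s\ge s_0 .
\end{equation}

\begin{pro}[Drainage]\label{p:drain}
There are $L,\Lambda,C$ such that, if $\eps\le1/\Lambda$, $\M\ge\Lambda$ and $s_0\ge C\log\M$, then
\[
\mathbb P\big(Y_{s_0}\ge\Lambda,\ Y_{s_0+L}>Y_{s_0}-1\big)\le\M^C\exp(-\iota^{-3/2}).
\]
\end{pro}

\begin{proof}
Let $L\ge25$; the constants below do not depend on $L$. Shift time so that $s_0=0$, and put $F_1=T_{a_3,a_4}(V)$. Note that $|F-F_1|\le C\chi$.

Intersect the event in the statement with two others: no grid frame with time in $[0,L]$ is defective, and the martingales of $F$ and $F_1$ satisfy \eqref{mart}. By Proposition \ref{p:nodefect}, it suffices to show that for some $\Lambda$ the intersection has probability less than $\exp(-\iota^{-3/2})$. Suppose this fails for $\Lambda=n$, for every $n$. Apply Proposition \ref{p:limit} on $I=(0,L)$, in the frame of radius $1$ centered at a minimizer of $V$. This frame is at rest, so we view the limit on $\TT$, with $b=-\na V$.

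\medskip\noindent\emph{Step 1: location of the clusters.}
Since $Y_L>Y_0-1$, inequality \eqref{up} gives
\begin{equation}\label{band}
\int_0^LA\,ds\le CL .
\end{equation}
Hence the martingales of $F$ and $F_1$ tend to $0$ uniformly. By \eqref{dY},
\begin{equation}\label{lip}
Y_{s'}-Y_s\le C(s'-s)+o(1)\qquad\text{for }0\le s\le s'\le L .
\end{equation}
Since $Y_L\to\infty$, it follows that $Y_s\to\infty$ for every $s$. So $\Sigma_s$ meets $\{V\ge a_0\}$.

A trajectory in $\Sigma$ meeting the band would spend a positive time in $\{\chi>0\}$. This contradicts \eqref{band}, by Fatou's lemma. Therefore, for every $s\in I$, the set $\Sigma_s$ avoids the band and meets $\{V>a_5\}$.

\medskip\noindent\emph{Step 2: a lower bound on the dissipation.}
Define $G,S,\Psi$ as in Lemma \ref{l:pde}(iii), with $T=T_{a_1,a_2}$. They vanish on $\{V\le a_1\}$, which is a neighborhood of $\Sigma_s\cap\{V<a_0\}$. For $s\in(2,L-2)$, Lemma \ref{l:rad} gives $V-mq\,u^{m-1}\ge a_5-C\varrho$ within distance $\varrho/2$ of $\Sigma_s\cap\{V>a_5\}$. So $G=1$ there, for a small fixed $\varrho$. Extend $G$ to $\Sigma$ by these constant values. Then $G(s,\cdot)\in H^1(\TT)$ for almost every $s$. It vanishes on a fixed open set and equals $1$ on a ball of fixed radius. By Poincar\'e's inequality,
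\begin{equation}\label{poinc}
\int_\TT|\na G|^2\ge c\qquad\text{for a.e.\ }s\in(2,L-2).
\end{equation}

\noindent\emph{Step 3: dissipation forces a flux.}
On $\{V>a_2\}$, define
\[
\hat v(x)=\int_0^\infty(1-G(x,z))\,dz,\qquad \hat p(x)=\int_0^\infty(1-G(x,z))\,mz^{m-1}dz .
\]
The identity $mz^{m-1}\na_xG=z\,\pa_zG\,\na V$ gives $\na\hat p+\hat v\na V=0$. Therefore
\[
S^*=S-u+\hat v=\int_u^\infty(1-G(x,z))\,dz\qquad\text{and}\qquad \Psi^*=\Psi-u^m+\hat p
\]
also satisfy \eqref{entropy}. They vanish wherever $G(x,u)=1$, in particular near the clusters in $\{V>a_5\}$. So, for $s\in(2,L-2)$, inequality \eqref{entropy} holds for $(S^*,\Psi^*)$ on all of $\{V>a_2\}$, and for $(S,\Psi)$ on all of $\{V<a_5\}$.

Take $\vartheta\in C_c^\infty(2,L-2)$, equal to $1$ on $[\sqrt L,L-\sqrt L]$, monotone on each side, with $|\vartheta'|\le2/\sqrt L$. Test the first inequality with $\vartheta F_1$ and the second with $\vartheta(1-F_1)$, and add. The terms in $\hat v$ and $\hat p$ cancel, leaving
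\begin{equation}\label{flux}
\iint\vartheta\,\big(u^m\Delta F_1-u\na V\cdot\na F_1\big)\le\iint\vartheta'\,\big(F_1S^*+(1-F_1)S\big)-c\iint\vartheta|\na G|^2 .
\end{equation}
Here $0\le F_1S^*\le F_1\hat v\le C$. Also $0\le(1-F_1)S\le C\chi u$, since this function is supported in $\{a_1\le V\le a_4\}$. By \eqref{band} and \eqref{poinc}, the right side of \eqref{flux} is at most $C\sqrt L-cL$.

The derivatives of $F_1$ are supported in the band, which avoids $\Sigma$. By \eqref{ito} and Proposition \ref{p:limit}(ii), the left side of \eqref{flux} is the limit of $-\int\vartheta'\br{\mu^n_s,F_1}ds$. By \eqref{band}, replacing $F_1$ by $F$ changes this integral by at most $C\sqrt L$. Now $-\int\vartheta'Y$ is an average of $Y$ over $[L-\sqrt L,L]$ minus an average over $[0,\sqrt L]$. By \eqref{lip}, it is at least $Y_L-Y_0-C\sqrt L$. We conclude that
\[
-1\le C\sqrt L-cL,
\]
which is false if $L$ was chosen large enough.
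\end{proof}

To finish, let $s_*=C\log\M$ and $s_j=s_*+jL$. Apply \eqref{up} at time $0$, and apply both \eqref{up} and Proposition \ref{p:drain} at each $s_j$ with $j\le e^{1/\iota}$. The total exceptional probability is at most $\M^C\exp(\iota^{-1}-\iota^{-3/2})$. Outside it, $Y_s\le Y_0+C\log\M$ for $s\le s_*$. On each $[s_j,s_{j+1}]$, the process $Y$ exceeds $Y_{s_j}$ by at most $CL+1$, and $Y_{s_{j+1}}\le Y_{s_j}-1$ whenever $Y_{s_j}\ge\Lambda$. By induction,
\[
Y_s\le\max\{C,\ Y_0+C\log\M-s/L\}\qquad\text{for all }s\le e^{1/\iota}.
\]
Dividing by $\M=(m\beta/\tau)^q$ and writing $s=\beta t/\tau$ gives \eqref{drift}, for any $\delta<q/(4\kappa)$. Since $\br{\pi_0,F}\le1$, the first assertion of the theorem follows.\qed

\section{Time-dependent finite swarms}

\subsection{Main convergence result}

Fix $\mathsf a,\mathsf b,\mathsf n>0$. During the time interval $[j-1,j)$, run \eqref{sde} with
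\[
\beta_j=j^{\mathsf b},\qquad h_j=j^{-\mathsf a},\qquad N_j=\lceil j^{\mathsf n}\rceil .
\]
At time $j$, add $N_{j+1}-N_j$ particles by a non-anticipating rule. One rule suggested in \cite{BMV} is \emph{duplication}, which we take to mean that each new particle is placed at a uniformly chosen existing one. Recall the exponent $\mathsf b^*$ from \eqref{bstar}.

\begin{theorem}[Phase diagram of the swarm algorithm]\label{t:anneal}
Let $m\in(0,1)$, and let the initial configuration be arbitrary.
\begin{itemize}
\item[\rm(i)] If $\mathsf b<\mathsf b^*$, then for every insertion rule, almost surely $\br{\pi_t,U}\to\min U$, and for every $\eta>0$,
\[
\pi_t\big(U\ge\min U+\eta\big)=O\big(t^{-1}+t^{-\mathsf bq}\log t\big).
\]
\item[\rm(ii)] If $\mathsf b>\mathsf b^*$, if $U$ has a nondegenerate local minimizer which is not global, and if particles are added by duplication, then $\liminf_{t\to\infty}\EE\br{\pi_t,U}>\min U$.
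\end{itemize}
\end{theorem}

\begin{remark}[Universal schedules]
If $m>1-2/d$, any $\mathsf b<(1-m)/m$ is admissible: choose first $\mathsf a$ and then $\mathsf n$ large enough. The resulting schedule does not depend on $U$. For comparison, the mean-field theorem of \cite{BMV}, on the circle and for the glued penalty, has a cooling exponent below $1/6$.
\end{remark}

\subsection{Proof of Theorem \ref{t:anneal}}

(i) The condition $\mathsf b<\mathsf b^*$ implies $m>1-2/d$, $\Pi\to0$, $\mathsf b(q-1)<1$ and $\mathsf n>\mathsf bq$. Fix $\eta>0$. By the Markov property and the Borel--Cantelli lemma, almost surely \eqref{drift} holds during every late stage.

The insertion before stage $j$ increases $\br{\pi,F}$ by at most
\[
(N_j-N_{j-1})/N_j\le C/j+\beta_j^{-q}=o(\beta_j^{1-q}).
\]
Let $y_j$ be the value of $\br{\pi,F}$ at the end of stage $j$. For large $j$,
\[
y_j\le\max\big\{C\beta_j^{-q},\ y_{j-1}-\tfrac c2\beta_j^{1-q}\big\}.
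\]
Since $\sum_j\beta_j^{1-q}=\infty$, we have $y_j\le C\beta_j^{-q}$ for arbitrarily large $j$. This bound then persists, because $\beta_{j-1}^{-q}=o(\beta_j^{1-q})$. One more use of \eqref{drift} gives $\br{\pi_t,F}\le C/j+C\beta_j^{-q}\log\beta_j$ throughout stage $j$. Taking a sequence $\eta\to0$ proves (i).

\medskip
(ii) We use the notation of the proof of Theorem \ref{t:slow}, with $R_0$ so small that $\inf_{B_{R_0}}U>\min U$. By ellipticity, for any $j_0$ and any $R>0$, all particles lie in $B_R$ at time $j_0$ with positive probability.

Suppose first that $\mathsf b>(1-m)/m$, so that $\sum_j\beta_j^{1-q}<\infty$. Condition on all particles lying in $B_{R_0/2}$ at time $j_0$. Duplication preserves the expectation of $\br{\pi,f_{R_0}}$. By \eqref{leak}, this expectation stays below $C\sum_{j>j_0}\beta_j^{1-q}$ forever, which is less than $1/2$ for large $j_0$.

Otherwise, $\Pi_1$ or $\Pi_2$ grows like a positive power of $j$. Put $r_j=c_1h_j$ in the first case and $r_j=R_0$ in the second. As long as all particles are in $B_{r_j}$, they satisfy $Z(X_i)^{m-1}\le Cr_j^2j^{-c}$, by \eqref{cold} or by the population bound. Suppose that they all begin stage $j$ in $B_{r_j/2}$. The stage has length $\beta_j$ in the time $s$. By Lemma \ref{l:trap}(ii), for large $j$ they all stay in $B_{r_j}$ and end in $B_{r_j/4}\subset B_{r_{j+1}/2}$, except with probability $2N_j(1+\beta_j)\exp(-cj^c)$. These probabilities are summable. So, with positive probability, the whole swarm stays in $B_{R_0}$ forever after a large time $j_0$.\qed

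\end{document}
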